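\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{theoremstar}{Theorem}
\newtheorem*{defstar}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HZ}{H\underline{\Z}_p}
\newcommand{\HF}{H\underline{\F}_p}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
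\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\art}{\mathrm{art}}
\newcommand{\Sdef}{\Sph^{\mathrm{def}}_{G,p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\res}{res}

\title{A deformation of genuine equivariant homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$ and prime $p$ we construct a deformation of the $\infty$-category of genuine $G$-spectra. It is defined by a universal property that mentions no cobordism spectrum. Its Borel completion is the deformation of Angelini-Knoll, Behrens, Belmont and Kong. For $G=C_2$ it is the Artin--Tate $\R$-motivic category itself, rather than its $a$-completion. We prove that the resulting $G$-effective slice spectral sequence converges, and we determine the special fiber for all cyclic $p$-groups.
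\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
After $p$-completion, cellular $\mathbb{C}$-motivic spectra are modules over a filtered sphere, the even d\'ecalage of the Adams--Novikov resolution \cite{GIKR,Pst}. Burklund--Hahn--Senger \cite{BHS} proved a real analogue. The Artin--Tate category $\SH(\R)^{\mathrm{AT}}_{i2}$ consists of modules over a filtered $C_2$-sphere, built in the same way from $MU_\R$ and the slice filtration. Angelini-Knoll--Kong--Quigley \cite{AKQ} later described this filtered sphere as a limit over strongly even rings. Both descriptions are tied to the group $C_2$.

Angelini-Knoll--Behrens--Belmont--Kong \cite{ABBK} found a substitute for every finite group $G$, at the cost of passing to Borel spectra. They define a filtered Borel $G$-sphere $\Sdef$ with module category $\widehat{\SH}{}^{\art}_{G,p}$. Their main theorem identifies $\widehat{\SH}{}^{\art}_{C_2,2}$ with the $a$-completion of $\SH(\R)^{\mathrm{AT}}_{i2}$. They pose the problem of extending this deformation to genuine $G$-spectra \cite[\S1.4]{ABBK}, which would give a ``$G$-effective slice spectral sequence''. For $G=C_p$ the missing ingredient is a suitable filtration on the geometric fixed points of the sphere.

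In this paper we construct such an extension for every finite group. Instead of looking for an analogue of $MU_\R$, we impose an upper bound on the graded pieces and take the initial multiplicative filtration that obeys it.

\subsection{The main construction}
For a subgroup $H\le G$ and an integer $w\geq 1$, put
\[
\ell_H(w)=\Big\lfloor \frac{w-1}{|H|}\Big\rfloor+\Big\lfloor \frac{w}{|H|}\Big\rfloor .
\]

\begin{defstar}[Definitions \ref{def:adm} and \ref{def:main}]
A filtered $G$-spectrum $X$, constant in filtrations $\le0$, is \emph{admissible} if, for every $w\ge1$, there is no nonzero map $Y\to\gr^{w-1}X$ with $\Phi^HY$ being $\ell_H(w)$-connective for all $H$. Let $\Gamma_G$ be the initial admissible commutative algebra over the $p$-complete sphere, and let $\SH^{\art}_{G,p}$ be its category of modules.
\end{defstar}

For the trivial group the condition says that $\gr^wX$ is $2w$-truncated. Our first result holds for all finite groups and all primes.

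\begin{theoremstar}[Proposition \ref{prop:basic}, Theorem \ref{thm:conv}, Corollary \ref{cor:borel}]\leavevmode
\begin{enumerate}
\item $\SH^{\art}_{G,p}$ is a deformation of the genuine category $\Sp_{G,ip}$. We have $\res^G_H\Gamma_G\simeq\Gamma_H$ and $\gr^0\Gamma_G\simeq\HZ$.
\item The Borel completion of $\Gamma_G$ is $\Sdef$, and that of $\SH^{\art}_{G,p}$ is $\widehat{\SH}{}^{\art}_{G,p}$.
\item The tower $\Sph/\Gamma_G^w$ converges to the completion of $\Sph$ at the augmentation ideal of the Burnside ring. If $G$ is a $p$-group, then $\Gamma_G$ is complete.
\end{enumerate}
\end{theoremstar}

The second result removes the $a$-completion from the main theorem of \cite{ABBK}, which is recovered by combining it with (2).

\begin{theoremstar}[Theorem \ref{thm:comparison}, Corollary \ref{cor:AT}]
There is a symmetric monoidal equivalence
\[
\SH^{\art}_{C_2,2}\simeq \SH(\R)^{\mathrm{AT}}_{i2}.
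\]
More generally, for $p=2$ and $G=C_{2^n}$, the algebra $\Gamma_G$ is the even slice d\'ecalage of the Amitsur complex of $N_{C_2}^GMU_\R$.
\end{theoremstar}

Several ideas here come from elsewhere. Characterizing the nonequivariant even filtration of \cite{HRW} as an initial filtered ring with truncated quotients is, as far as we know, due to Burklund and Krause (unpublished). We do not use their result, but we claim no novelty for the trivial group. Lifting objects with even cells is the method of Pstr\k{a}gowski \cite{Pst,Pst2}. Describing slice-like filtrations by geometric fixed points is due to Hill--Yarnall \cite{HY} and Wilson \cite{Wil}, and Carrick \cite{Car} applied this to filtered $G$-spectra. A different deformation, for abelian $G$, was studied by Allen--Piessevaux \cite{AP}; it models equivariant $\mathbb{C}$-motivic spectra.

\subsection{Computing the special fiber}
For cyclic $2$-groups, the previous theorem and the slice theorem of \cite{HHR} describe $\gr\Gamma_G$. At odd primes we compute directly from the universal property. Let $G=C_{p^n}$ with $p$ odd, and put $q=p^{n-1}$. Consider the Hopf algebra over $\F_p[u]$
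\[
\cE=\F_p[u][y_i,z_i: i\ge1]/(y_i^p-uz_i)\otimes\Lambda(\theta_i:i\ge1),
\]
whose generators have the following degrees and weights.
\[
\begin{array}{c|cccc}
 & u & y_i & \theta_i & z_i\\ \hline
\text{degree} & 2 & 2p^{i-1} & 2p^{i-1}-1 & 2(p^i-1)\\
\text{weight} & 0 & q(p^i-1) & q(p^i-1) & pq(p^i-1)
\end{array}
\]
With $z_0=1$, the coproduct is
\begin{equation}\label{eq:coproduct}
\Delta z_i=\sum_{j=0}^i z_{i-j}^{p^j}\otimes z_j,\qquad
\Delta x_i=x_i\otimes1+\sum_{j=1}^i z_{i-j}^{p^{j-1}}\otimes x_j\quad(x=y,\theta).
\end{equation}

\begin{theoremstar}[Theorem \ref{thm:odd}, Corollary \ref{cor:algebraic}]
There is an isomorphism of Hopf algebras
\[
\pi_*\Phi^G\big(\HZ\otimes_{\gr\Gamma_G}\HZ\big)\cong\cE ,
\]
and hence a spectral sequence $\Cotor_{\cE}(\F_p[u],\F_p[u])\Rightarrow\pi_*\Phi^G\gr\Gamma_G$. Moreover, $\gr\Gamma_G$ is determined by the cobar complex of $MU_*MU$ through an explicit universal property.
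\end{theoremstar}

For $n=1$, the generators of $\cE$ correspond to the geometric fixed points of generators of the $C_p$-equivariant dual Steenrod algebra \cite{SW,HKSZ}. We derive the formulas we need directly.

\subsection{Remaining questions}
We do not determine the special fiber for noncyclic $p$-groups, and we do not know whether Corollary \ref{cor:algebraic} extends to them. We also do not construct norms on $\Gamma_G$.

\subsection{Organization of the paper}
Section \ref{sec:def} constructs $\Gamma_G$ and proves convergence. Section \ref{sec:comparison} compares it with the filtrations of \cite{BHS} and \cite{ABBK}. Section \ref{sec:odd} treats cyclic groups of odd order.

\subsection{Conventions and notation}
We fix a prime $p$ and work in $\Sp_{G,ip}$, the category of modules over the $p$-complete genuine $G$-sphere. We write $\Sph$ for its unit and $\otimes$ for its tensor product. Finite $G$-spectra and cobordism spectra are tacitly base changed to $\Sph$. Commutative algebras are $\mathbb{E}_\infty$-algebras, with no norms required. We write $\map$ for mapping spectra and $\Map$ for mapping spaces.

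A \emph{regular slice cell} is a $G$-spectrum $G_+\wedge_HS^{m\rho_H}$, of dimension $m|H|$. Duals and tensor products of such cells are wedges of such cells, with the expected dimensions. The cells of dimension $\ge n$ generate the \emph{slice $n$-connective} objects under colimits and extensions, and $P_n$ is the corresponding cover \cite{Ull}.

For a filtered object $X=(\cdots\to X^{w+1}\to X^w\to\cdots)$, put $\gr^wX=X^w/X^{w+1}$ and call $w$ the \emph{weight}. We call $X$ \emph{effective} if it is constant in weights $\le0$. Effective objects are closed under limits, colimits and Day convolution, and $X\mapsto X^0$ is symmetric monoidal on them. We write $Y(w)$ for the filtered object equal to $Y$ in weights $\le w$ and zero above, and $\one=\Sph(0)$. We write $Y\langle w\rangle$ for the object equal to $Y$ in weight $w$ and zero elsewhere. Then
\[
\map(\Sigma^{-1}Y\langle w\rangle,X)\simeq\map(Y,\gr^{w-1}X).
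\]
\emph{Attaching a cell} $Z$ to a commutative algebra $R$ means forming a pushout $R\otimes_{\Sym(\Sigma^{-1}Z)}\one$. The result has an exhaustive increasing filtration with quotients $R\otimes\Sym^mZ$.

\section{Admissible filtrations and deformations}\label{sec:def}

\subsection{Null objects}

\begin{definition}\label{def:adm}
For $w\ge1$, let $\cC_w$ be the class of $G$-spectra $Y$ such that $\Phi^HY$ is $\ell_H(w)$-connective for all $H\le G$. A $G$-spectrum $X$ is \emph{$w$-null} if $\Map(Y,X)\simeq *$ for all $Y\in\cC_w$. An effective filtered $G$-spectrum $X$ is \emph{admissible} if $\gr^{w-1}X$ is $w$-null for all $w\ge1$.
\end{definition}

We have $\cC_{w+1}\subseteq\cC_w$, and $w$-null objects are closed under limits and extensions. So $X$ is admissible if and only if $X^0/X^w$ is $w$-null for all $w\ge1$. The next proof follows \cite{HY}.

\begin{lemma}\label{lem:test}
The class $\cC_w$ is generated under colimits and extensions by the \emph{test cells}
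\[
G_+\wedge_HS^{2k\rho_H-j},\qquad j\in\{1,2\},\quad 2k|H|-j\ge 2w-1 .
\]
\end{lemma}

\begin{proof}
The $K$-geometric fixed points of a test cell form a wedge of spheres $S^{2m-j}$ with $m|K|=k|H|$. The dimension condition says $w\le m|K|-j+1$, and $\ell_K(m|K|-j+1)\le 2m-j$. So test cells lie in $\cC_w$.

Conversely, let $X\in\cC_w$ and let $X'\in\cC_w$ be its nullification with respect to the test cells. Suppose $H$ is minimal with $\Phi^HX'\ne0$. Then
\[
\map(G_+\wedge_HS^{2k\rho_H-j},X')\simeq\Sigma^{j-2k}\Phi^HX'.
\]
Take $k=\lceil w/|H|\rceil$, with $j=1$ if $|H|$ divides $w$ and $j=2$ otherwise. This gives a test cell with $2k-j=\ell_H(w)$. So $\Phi^HX'$ has no homotopy in degrees $\ge\ell_H(w)$, a contradiction. Hence $X'=0$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $W$ is a wedge of regular slice cells of dimension $2v\ge0$, then $\HZ\otimes W$ is $(v+1)$-null.
\end{lemma}

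\begin{proof}
By Lemma \ref{lem:test}, compactness and duality, it suffices to show that $\wt H^i(S^{m\rho_K}/K;\Z_p)=0$ whenever $i\le j\in\{1,2\}$ and $m|K|>j$. This is clear for $K=e$. Otherwise $S^{m\rho_K}/K$ is the $(m+1)$-fold suspension of the connected space $S(m\bar\rho_K)/K$, and $m\ge1$.
\end{proof}

\subsection{The initial admissible algebra}

\begin{definition}\label{def:main}
Let $\Gamma=\Gamma_G$ be the initial admissible commutative algebra in filtered $G$-spectra, and put
\[
\SH^{\art}_{G,p}=\Mod\big(\Sp_{G,ip}^{\mathrm{Fil}};\Gamma_G\big).
\]
The \emph{$G$-effective slice spectral sequence} is the spectral sequence of $\Gamma_G$, with $E_1$-term $\underline{\pi}_\star\gr^*\Gamma_G$.
\end{definition}

\begin{proposition}\label{prop:basic}\leavevmode
\begin{enumerate}
\item $\Gamma_G$ exists. It is obtained from $\one$ by successively attaching cells $Y\langle w\rangle$ with $w\ge1$ and $Y\in\cC_w$.
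\item $\Gamma_G^0\simeq\Sph$ and $\gr^0\Gamma_G\simeq\HZ$.
\item $\res^G_H\Gamma_G\simeq\Gamma_H$.
\item $\SH^{\art}_{G,p}$ is a deformation of $\Sp_{G,ip}$ in the sense of \cite[\S2.4]{ABBK}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given an effective algebra $R$, attach a cell $Y\langle w\rangle$ for every map $Y\to\gr^{w-1}R$, where $Y$ is a nonnegative suspension of a test cell for $\cC_w$. Start with $\one$ and repeat this countably many times. The colimit is admissible because test cells are compact. If $R'$ is admissible, then $\Map(\Sym(\Sigma^{-1}Y\langle w\rangle),R')\simeq *$. So no attachment changes the space of maps to $R'$, and the colimit is initial.

(2) The cells vanish in weight $0$, so $\Gamma^0=\Sph$. The class $\cC_1$ consists of the connective $G$-spectra whose underlying spectrum is $1$-connective. It is a tensor ideal among connective $G$-spectra, so (1) shows that all $\Gamma^w$ are connective and that $\Gamma^1\in\cC_1$. Thus $\gr^0\Gamma$ is the $\cC_1$-nullification of $\Sph$. So is $\HZ$, since it is $1$-null by Lemma \ref{lem:gap} and the fiber of $\Sph\to\HZ$ lies in $\cC_1$. The unique algebra map $\Gamma\to\HZ(0)$ therefore induces an equivalence on $\gr^0$.

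(3) Induction and restriction preserve the classes $\cC_w$, so restriction and coinduction preserve admissibility. They form an adjunction on admissible algebras, and a left adjoint preserves initial objects.

(4) The realization functor is the colimit, and its section is $X\mapsto\Gamma\otimes X(0)$. The invertible objects $\Gamma(i)$ satisfy $\map_\Gamma(\Gamma(i),\Gamma(j))\simeq\map(\Sph,\Sph)$ for $i\le j$, by (2). The modules $\Gamma\otimes G/H_+(i)$ are compact dualizable generators.
\end{proof}

\subsection{Convergence}
Put
\[
\bZ=\HZ(0),\qquad B=\bZ\otimes_\Gamma\bZ,\qquad B_2=\bZ\otimes_B\bZ .
\]

\begin{lemma}\label{lem:bar}
For $w\ge1$ and $H\le G$, the spectrum $\Phi^HB^w$ is $\lceil w/|H|\rceil$-connective and $\Phi^HB_2^w$ is $(\ell_H(w)+2)$-connective.
\end{lemma}

\begin{proof}
The functor $R\mapsto\bZ\otimes_R\bZ$ on algebras over $\bZ$ preserves pushouts and filtered colimits, and $\one\otimes_{\Sym X}\one\simeq\Sym(\Sigma X)$. So it turns attachment of a cell $Z$ into attachment of $\Sigma Z$. By Proposition \ref{prop:basic}(1), $B$ and $B_2$ are built from connective algebras concentrated in weights $\le0$ by attaching cells $\Sigma Y\langle w\rangle$ and $\Sigma^2Y\langle w\rangle$, respectively, with $Y\in\cC_w$. These cells satisfy the stated bounds. The functions
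\[
\lceil w/|H|\rceil\qquad\text{and}\qquad \ell_H(w)+2=\lceil w/|H|\rceil+\lceil (w+1)/|H|\rceil,
\]
extended by zero to $w\le0$, are nondecreasing and subadditive. Hence the bounds are preserved by tensor products, colimits and extensions.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $R\to R'$ be a map of effective commutative algebras that is an equivalence on $\gr^0$. Then $R\to\Tot R'^{\otimes_R\bullet+1}$ is an equivalence on graded pieces, and the $\Tot$ tower of each graded piece is eventually constant.
\end{lemma}

\begin{proof}
Let $F$ be the fiber of $R\to R'$. The fiber of the map to $\Tot_m$ is $F^{\otimes_Rm+1}$, whose graded pieces vanish in weights $\le m$.
\end{proof}

Let $I(H)$ be the augmentation ideal of the Burnside ring of $H$, and put $I=I(G)$. The following is a standard argument.

\begin{lemma}\label{lem:nilpotent}
If $E$ is a connective commutative algebra with $\underline\pi_0E=\underline\Z_p$, then $\Tot E^{\otimes\bullet+1}\simeq\Sph^\wedge_I$. If $G$ is a $p$-group, this is $\Sph$.
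\end{lemma}

\begin{proof}
The ideal $I$ acts by zero on $E$-modules, so the totalization is $I$-complete. It remains to show that the Koszul complex $\mathbb{K}=\bigotimes\Sph/x_i$ on generators of $I$ is $E$-nilpotent complete.

A power of $I$ kills each $\underline\pi_m\mathbb{K}$. By the description of prime ideals in Burnside rings \cite{Dre}, $I(H)$ and the ideal generated by $\res^G_HI$ have the same radical. So $\underline\pi_m\mathbb{K}$ has a finite filtration whose quotients are killed by all $I(H)$, that is, are $\underline\Z_p$-modules. Every Postnikov truncation of $\mathbb{K}$ is therefore $E$-nilpotent. Since $\mathbb{K}$ and the fiber of $\Sph\to E$ are connective, $\mathbb{K}$ is $E$-nilpotent complete.

For a $p$-group, a power of $I$ is divisible by $p$, so $\Sph$ is $I$-complete.
\end{proof}

\begin{theorem}\label{thm:conv}
We have $\lim_w\Sph/\Gamma_G^w\simeq\Sph^\wedge_I$. Thus the $G$-effective slice spectral sequence converges conditionally to $\underline\pi_\star\Sph^\wedge_I$. If $G$ is a $p$-group, then $\lim_w\Gamma_G^w=0$.
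\end{theorem}

\begin{proof}
Put $D=\Tot\bZ^{\otimes_\Gamma\bullet+1}$. Lemma \ref{lem:descent} gives $\Sph/\Gamma^w\simeq D^0/D^w$, and Lemma \ref{lem:nilpotent} gives $D^0\simeq\Sph^\wedge_I$. Each term $\bZ^{\otimes_\Gamma m+1}=B^{\otimes_{\bZ}m}$ is $\lceil w/|G|\rceil$-connective in weight $w$, by Lemma \ref{lem:bar}. Hence $\lim_wD^w=0$.
\end{proof}

The completion at $I$ cannot be avoided: for any effective algebra $R$ with $\gr^0R=\HZ$, each $R^0/R^w$ is $I$-complete.

\section{Comparison with slice d\'ecalage}\label{sec:comparison}

\subsection{Lifting maps}
Call an effective object $Y$ \emph{weakly admissible} if $\map(Z,Y^0/Y^v)$ is concentrated in degrees $\le-2$ for all $v\geq 1$ and all slice $2v$-connective $Z$. For such $Z$, the spectrum $\Phi^HZ$ is $\lceil 2v/|H|\rceil$-connective, and $\lceil 2v/|H|\rceil\ge\ell_H(v)+1$. So $\Sigma^{-1}Z\in\cC_v$, and admissible objects are weakly admissible. Weak admissibility can be tested on regular slice cells. It is therefore preserved by extensions, by filtered colimits, and by tensoring with $c(v)$ for a regular slice cell $c$ of dimension $2v\ge0$.

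Let $R$ be an effective commutative algebra. Let $\mathcal{S}_R$ be the class of $R$-modules generated under colimits and extensions by the $R\otimes Z(v)$ with $v\ge0$ and $Z$ slice $2v$-connective. It is closed under $\otimes_R$. An effective object $X$ is the colimit of the diagram
\[
X^0(0)\leftarrow X^1(0)\to X^1(1)\leftarrow X^2(1)\to\cdots,
\]
so $P_{2\bullet}E\in\mathcal{S}_{\one}$ for every connective $E$.

\begin{lemma}\label{lem:lift}
Let $X\in\mathcal{S}_R$ and let $Y$ be a weakly admissible $R$-module. Then $\map_R(X,Y)\to\map_{R^0}(X^0,Y^0)$ is an isomorphism on $\pi_i$ for $i\ge-1$. If $X$ and $Y$ are commutative $R$-algebras, then the spaces of algebra maps $X\to Y$ and $X^0\to Y^0$ are equivalent.
\end{lemma}

\begin{proof}
The right adjoint of $(-)^0$ is the constant filtration. So the cofiber of the map in question is $\map_R(X,C)$, where $C^v=Y^0/Y^v$. This lies in degrees $\le-2$ for the generators of $\mathcal{S}_R$, hence for all $X\in\mathcal{S}_R$. For algebras, write $X$ as the colimit of its bar resolution by free algebras, whose generating modules again lie in $\mathcal{S}_R$.
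\end{proof}

\subsection{The comparison theorems}

\begin{theorem}\label{thm:comparison}
Suppose that either $G=e$ and $M=MU$, or $p=2$, $G=C_{2^n}$ with $n\ge1$, and $M=N_{C_2}^GMU_\R$. Then there is a unique equivalence of filtered commutative algebras
\[
\Gamma_G\simeq\Tot P_{2\bullet}\big(M^{\otimes*+1}\big),
\]
where $*$ is the cosimplicial degree.
\end{theorem}

\begin{proof}
We use two known properties of $M$.
\begin{enumerate}
\item[(a)] The cofiber $M/\Sph$ is built by extensions and filtered colimits from regular slice cells of positive even dimension.
\item[(b)] For $m\ge1$, the object $\gr^vP_{2\bullet}M^{\otimes m}$ is $\HZ$ tensored with a wedge of regular slice cells of dimension $2v$. For $v=0$ it is $\HZ$.
\end{enumerate}
Property (a) comes from Schubert cells and their indexed products. For $m=1$, property (b) is Milnor's theorem or the slice theorem \cite[Theorem 6.1]{HHR}; see \cite{Ull} for the passage to regular slices. The case $m>1$ follows because the Thom isomorphism, normed up to $G$, gives $M\otimes M\simeq M\otimes W$ with $W$ a wedge of even-dimensional regular slice cells. By (b) and Lemma \ref{lem:gap}, each $P_{2\bullet}M^{\otimes m}$ is admissible. So is the totalization $D$ in the statement.

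Call a $\Gamma$-module \emph{pure} if it is built by extensions and filtered colimits from modules $\Gamma\otimes c(v)$, with $c$ a regular slice cell of dimension $2v\ge0$. Pure modules are closed under $\otimes_\Gamma$, lie in $\mathcal{S}_\Gamma$, and are weakly admissible. By Lemma \ref{lem:lift}, the symmetric monoidal functor $X\mapsto X^0$ is fully faithful on pure modules and bijective on extension classes. By (a), $M$ therefore lifts to a pure commutative $\Gamma$-algebra $\wt M$, with $\wt M/\Gamma$ built from cells of positive weight. The map
\[
\Gamma\to\Tot\wt M^{\otimes_\Gamma*+1}
\]
is an equivalence on graded pieces by Lemma \ref{lem:descent}, and in weight $0$ by Lemma \ref{lem:nilpotent}. So it is an equivalence.

Being admissible, $P_{2\bullet}M^{\otimes*+1}$ is uniquely a cosimplicial $\Gamma$-algebra. Lemma \ref{lem:lift} extends to diagrams, since mapping spaces of diagrams are limits of mapping spaces. Apply it with $R=\one$ and with $R=\Gamma$ to lift the identity of $M^{\otimes*+1}$ to maps of cosimplicial algebras
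\[
P_{2\bullet}M^{\otimes*+1}\longrightarrow\wt M^{\otimes_\Gamma*+1}\longrightarrow P_{2\bullet}M^{\otimes*+1}.
\]
The composite is the identity, by the lemma with $R=\one$. Totalizing shows that $D$ is a retract of the initial admissible algebra, so $D$ is initial.
\end{proof}

\begin{corollary}\label{cor:AT}
There is a symmetric monoidal equivalence $\SH^{\art}_{C_2,2}\simeq\SH(\R)^{\mathrm{AT}}_{i2}$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.4]{BHS}, the right side is the category of modules over the commutative algebra $\Tot P_{2\bullet}(MU_\R^{\otimes*+1})$ in filtered objects of $\Sp_{C_2,i2}$.
\end{proof}

\begin{corollary}\label{cor:borel}
For every finite $G$, the Borel completion of $\Gamma_G$ is $\Gamma_e$ with trivial action, and this is $\Sdef$. The levelwise Borel complete objects of $\SH^{\art}_{G,p}$ form the category $\widehat{\SH}{}^{\art}_{G,p}$.
\end{corollary}

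\begin{proof}
By Proposition \ref{prop:basic}(3), the underlying algebra of $\Gamma_G$ is an initial object, so its $G$-action is canonically trivial. By definition, $\Sdef$ is the even Postnikov d\'ecalage of the Amitsur complex of $MU[G]\simeq F(G_+,MU)$. Its weight $w$ term is
\[
\Tot F\big(G^{*+1}_+,\tau_{\ge2w}MU^{\otimes*+1}\big).
\]
Totalizing the two cosimplicial directions separately gives $F(EG_+,\Gamma_e^w)$, by Theorem \ref{thm:comparison}. The last claim holds because Borel completion is a symmetric monoidal localization.
\end{proof}

\begin{remark}
Let $V\in RO(G)$ satisfy $\dim V^H>\ell_H(w+1)$ for all $H\ne e$. Then $S^{V-1}\wedge\wt EG\in\cC_{w+1}$, so $\pi_V\gr^w\Gamma_G\to\pi_V\gr^w\Sdef$ is an isomorphism. In this range the $E_1$-term can thus be computed by the Borel methods of \cite{ABBK}.
\end{remark}

\section{The special fiber at odd primes}\label{sec:odd}

Throughout this section $p$ is odd, $G=C_{p^n}$ with $n\ge1$, and $q=p^{n-1}$. We write $\Phi=\Phi^G$ and $\ell=\ell_G$. Let $G'$ be the subgroup of index $p$ and put $Q=G/G'$.

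We first filter the homotopy of $\Phi B^0$ algebraically, by mapping it to a Tate construction. We then show that this filtration is the one given by the $\Phi B^w$. Admissibility proves this in high degrees, and Lemma \ref{lem:bar} proves it in low degrees.

\subsection{An algebraic model}
Let $\cA=\F_p[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots)$ be the dual Steenrod algebra, with $\xi_0=1$. Give $\xi_i$ and $\tau_i$ weight $q(p^i-1)$. Put $\widehat H=\pi_*\F_p^{tC_p}=\F_p[t^{\pm1}]\otimes\Lambda(\epsilon)$, where $|t|=-2$ and $|\epsilon|=-1$. Write
\[
r_i=\sum_{j\ge i}\xi_jt^{p^j},\qquad r_i'=\sum_{j\ge i}\tau_jt^{p^j}.
\]
Define a map of $\cA$-algebras
\[
\varphi\colon\wt\cB=\cA[u,u']\otimes\Lambda(s,s')\longrightarrow\wt\cT=\cA((t))\otimes\Lambda(\epsilon)
\]
by $u\mapsto t^{-1}$, $s\mapsto\epsilon t^{-1}$, $u'\mapsto r_0^{-1}$ and $s'\mapsto(\epsilon+r_0')r_0^{-1}$. Let $\wt\cT^w$ consist of the series whose coefficients have weight $\ge w$, and put $\wt\cB^w=\varphi^{-1}\wt\cT^w$.

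Let $\cB$ and $\cT$ be the quotients by the ideal $(s,s')$, with the quotient filtrations. In $\gr\wt\cT$ we have $u'=u$ and $s'=s+\tau_0$. Hence
\[
\gr\cT=\F_p[u^{\pm1}]\otimes\cA/(\tau_0),
\]
which is a Hopf algebra under Milnor's coproduct.

For $i\ge1$ and $a=p^{i-1}$, define elements of $\wt\cB$, shown with their images under $\varphi$:
\begin{align*}
y_i&=u^a-u'\sum_{j<i}\xi_ju^{a-p^j} &&\longmapsto\ u^au'r_i,\\
\theta_i&=-su^{a-1}+\sum_{j<i}(s'\xi_j-\tau_j)u^{a-p^j} &&\longmapsto\ u^a(r_i'-s'r_i),\\
z_i&=\sum_{j\le i}\xi_ju^{pa-p^j}-u'^{\,p-1}\sum_{j<i}\xi_j^pu^{pa-p^{j+1}} &&\longmapsto\ u^{pa}\big(u'^{\,p-1}r_i^p-r_{i+1}\big).
\end{align*}
Up to powers of $t$, the terms of lowest weight in these images are $\xi_i$, $\tau_i-s'\xi_i$ and $\xi_i^p$. So the three elements have the degrees and weights listed in the introduction. A \emph{basis monomial} is a monomial in the $y_i,\theta_i,z_i$ in which each $y_i$ has exponent less than $p$ and each $\theta_i$ has exponent at most $1$.

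\begin{lemma}\label{lem:basis}
The basis monomials of weight $\ge w$ form a basis of $\wt\cB^w$ over $\F_p[u]\otimes\Lambda(s,s')$, and a basis of $\cB^w$ over $\F_p[u]$. The map $\gr\cB\to\gr\cT$ identifies $\gr\cB$ with the Hopf algebra $\cE$, and $\cE[u^{-1}]=\gr\cT$.
\end{lemma}

\begin{proof}
The leading terms of the basis monomials form a basis of $\gr\wt\cT$ over $\F_p[u^{\pm1}]\otimes\Lambda(s,s')$. So the monomials are independent, and the weight of a linear combination is the least weight occurring in it. They span $\wt\cB$ by a count of dimensions. Indeed, $z_i$ and $\theta_i$ have the degrees of $\xi_i$ and $\tau_{i-1}$, and the basis monomials in the $y_i$ have the degrees of the powers of $u'$. The relation $y_i^p=uz_i$ and the formulas \eqref{eq:coproduct} are read off from the leading terms.
\end{proof}

The \emph{stem} of a class in $\Cotor$ is its internal degree minus its cohomological degree. The \emph{total degree} of a class in $\Tor$ is its internal degree plus its homological degree.

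\begin{lemma}\label{lem:bounds}
In weight $qv$ with $v\geq 1$:
\begin{enumerate}
\item $\Cotor_{\cE/u}(\F_p,\F_p)$ vanishes in stems $>\ell(q(v+1))$;
\item $\Tor^{\cE}(\F_p[u],\F_p[u])$ vanishes in total degrees $<\ell(qv)+2$.
\end{enumerate}
Both vanish in weights not divisible by $q$.
\end{lemma}

\begin{proof}
Since $\ell(qv)=\lfloor(v-1)/p\rfloor+\lfloor v/p\rfloor$, we may assume $q=1$.

(1) Give $z_i^{p^j}$, $y_i$ and $\theta_i$ May filtration $2i-1$. The associated graded coalgebra is a tensor product of the coalgebras $\Lambda(\theta_i)$ and $\F_p[x]/x^p$ for $x=y_i,z_i^{p^j}$, all on primitive generators. Its $\Cotor$ is generated by the classes $[\theta_i]$ and $[x]$, together with the transpotences of the $x$. The transpotence of $x$ has stem $p|x|-2$ and $p$ times the weight of $x$. Each generator has weight $pm-r$ and stem at most $2m-r$, for some $m$ and some $r\in\{0,1\}$. A product therefore has weight $pm-r$ and stem at most $2m-r$, for some $r\ge0$. Finally,
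\[
\ell(pm-r+1)=2m-\lceil r/p\rceil-\lceil(r-1)/p\rceil\ge2m-r.
\]

(2) Tate's resolution \cite{Tat} computes $\Tor$ from a complex with exterior generators of total degrees $|y_i|+1$ and $|z_i|+1$, and divided power generators of total degrees $|\theta_i|+1$ and $p|y_i|+2$. The last of these has the weight of $y_i^p$. Every generator of weight $v$ has total degree at least $\ell(v)+2$, and this function is subadditive.
\end{proof}

\subsection{Tate constructions}
For a $G$-spectrum $X$ put $TX=(X^{G'})^{tQ}$. There is a natural multiplicative map $\Phi X\to TX$. Its fiber is $F(\wt E\mathcal{P},X)^G$, where $\mathcal{P}$ is the family of proper subgroups. Put $\kappa=\Phi\HZ=\tau_{\ge0}\Z_p^{tQ}$, so that
\[
\pi_*\kappa=\F_p[u],\qquad \pi_*\Phi\HF=\F_p[u]\otimes\Lambda(s).
\]
If $X$ is a bounded above $\HZ$-module, then the fiber is bounded above and $u$ acts invertibly on $TX$. Hence
\begin{equation}\label{eq:localize}
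\Phi X[u^{-1}]\simeq TX .
\end{equation}

Put $\bF=\HF(0)$ and $\wt B=\bF\otimes_\Gamma\bF$. Each $\gr^w\Gamma$ is connective, and it is bounded above because it is $(w+1)$-null. For a cyclic $p$-group, the category of $\underline\Z_p$-modules has finite global dimension \cite{TW}. So bounded $\HZ$-modules are closed under tensor products. By the bar complex, \eqref{eq:localize} applies to the graded pieces of $B$, $\wt B$ and $\wt B\otimes_\bF\wt B$. In particular, $T$ satisfies the K\"unneth formula on the graded pieces of $\wt B$ and on their finite extensions.

The next proposition and Theorem \ref{thm:odd} are proved together by induction on $n$. The proposition for $G$ uses the theorem for $G'$.

\begin{proposition}\label{prop:tate}
The map $\pi_*\Phi\wt B^0\to\pi_*T\wt B^0$ is $\varphi$, and $\pi_*T\wt B^w$ maps isomorphically onto $\wt\cT^w$. Likewise $\pi_*\Phi B^0=\cB$ and $\pi_*TB^w=\cT^w$. The coproduct on $\pi_*T\gr B=\gr\cT$ is Milnor's.
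\end{proposition}

\begin{proof}
The ring map $H\F_p=(\HF)^G\to\Phi\HF$ identifies $\pi_*\Phi\wt B^0$ with $\wt\cB$, the primed classes coming from the right factor. We have $\wt B=\bF\otimes_\bZ B\otimes_\bZ\bF$, and $\Phi\HF$ is free over $\kappa$ on $1$ and $s$. Hence
\begin{equation}\label{eq:modp}
\pi_*\Phi\wt B^w=\pi_*\Phi B^w\otimes\Lambda(s,s'),\qquad \pi_*T\wt B^w=\pi_*TB^w\otimes\Lambda(s,s').
\end{equation}
So the claims about $B$ follow from those about $\wt B$ by dividing by $(s,s')$. For the coproduct, note that by naturality it is Milnor's on the image of $\cA$.

\emph{The case $n=1$.} Milnor's formulas for the coaction on $H^*(C_p;\F_p)$ say that the map is $\varphi$. The underlying filtered spectrum of $\wt B$ has trivial action, by Corollary \ref{cor:borel}. By Theorem \ref{thm:comparison} for the trivial group, its homotopy is the synthetic, or $\mathbb{C}$-motivic, dual Steenrod algebra. Thus the homotopy of its weight $w$ term is the span in $\cA$ of the monomials of weight $\ge w$ \cite[\S6.2]{Pst}. The claim follows.

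\emph{The case $n\ge2$.} The Tate orbit lemma \cite[Lemma I.2.1]{NS} gives $TX\simeq(\Phi^{G'}X)^{tQ}$ for bounded below $X$. We use the Tate spectral sequence. By Theorem \ref{thm:odd} for $G'$ and \eqref{eq:modp}, $\pi_*\Phi^{G'}\wt B^w$ is the submodule of $\wt\cB$ spanned by the basis monomials whose weight, computed for $G'$, is at least $w$.

The group $Q$ acts trivially on $\wt\cB$, and $d_2x=\sigma(x)t$ for a derivation $\sigma$. Classes in $\cA$ are permanent cycles, as they come from $(\HF)^{G'}\otimes(\HF)^{G'}$, which has trivial action. The Lyndon--Hochschild--Serre differential for $C_p\to C_{p^2}\to Q$ gives, up to a common unit,
\[
\sigma s=u,\qquad \sigma s'=u',\qquad \sigma u=\sigma u'=0 .
\]
So $H(\wt\cB,\sigma)=\cA$, and $(H\F_p\otimes H\F_p)^{tQ}\to T\wt B^0$ is an equivalence. The identification of $\varphi$ thus reduces to the case of the group $Q$.

The defining formulas give $\sigma\theta_i=-y_i$ and $\sigma y_i=\sigma z_i=0$. Since $u$ is not a zero divisor in $\gr\wt\cB$, we find
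\[
H(\gr\wt\cB,\sigma)\cong\F_p[z_i]\otimes\Lambda(s'-s,\ y_i^{p-1}\theta_i).
\]
With weights computed for $G'$, these generators have the degrees and weights that $\xi_i$, $\tau_0$ and $\tau_i$ have for $G$. By dimensions, the spectral sequence from this homology to $H(\wt\cB,\sigma)=\cA$ degenerates. So the $\sigma$-homology of $\pi_*\Phi^{G'}\wt B^w$ is a subspace $\mathcal{J}^w\subseteq\cA$. In each degree it has the same dimension as the span of the monomials of weight $\ge w$.

The Tate spectral sequence of $\wt B^w$ therefore collapses at $E_3=\mathcal{J}^w\otimes\widehat H$. Consequently $\cU^w=\pi_*T\wt B^w$ is an open submodule of $\wt\cT$, with the same finite codimension over $\F_p[t^{\pm1}]$ as $\wt\cT^w$. Moreover, the coefficients of its elements lie in degrees $\ge2\lceil w/q\rceil$ of $\cA$.

It remains to show that $\cU^w\subseteq\wt\cT^w$. A Steenrod operation defines a continuous $\widehat H$-linear functional $\wt\cT\to\widehat H$. Say that it has \emph{order $\le a$} if it kills $\cU^{a+1}$. By the degree bound, $\beta$ has order $\le 0$ and $P^i$ has order $\le qi(p-1)$. By the K\"unneth formula, the coproduct of $\wt B$ induces maps
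\[
\wt\cT/\cU^{a+b+1}\longrightarrow\wt\cT/\cU^{a+1}\otimes_{\widehat H}\wt\cT/\cU^{b+1},
\]
given by Milnor's coproduct on $\cA$. Since $\cA\otimes\widehat H$ is dense in $\wt\cT$, a composite of operations of orders $\le a$ and $\le b$ has order $\le a+b$. An operation of weight $a$ is a sum of products of $\beta$'s and $P^i$'s of total weight $a$, so it has order $\le a$. This is the required inclusion.
\end{proof}

\subsection{The computation}
From now on we work on geometric fixed points. We write $B$ and $B_2$ for $\Phi B$ and $\Phi B_2$, regarded as $\kappa$-algebras by the left unit, and we put $A=\Phi\gr\Gamma$. By Proposition \ref{prop:tate}, the image of $\pi_*B^w$ in $\cB$ lies in $\cB^w$. By Lemma \ref{lem:descent},
\begin{equation}\label{eq:cobar}
A\simeq\Tot(\gr B)^{\otimes_\kappa\bullet},
\end{equation}
and this totalization is finite in each weight.

\begin{theorem}\label{thm:odd}
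For every $w$, the map $\pi_*B^w\to\cB^w$ is an isomorphism. Consequently $\pi_*\gr B\cong\cE$ as Hopf algebras, and there is a spectral sequence
\[
\Cotor_\cE(\F_p[u],\F_p[u])\Longrightarrow\pi_*A
\]
with finitely many nonzero rows in each weight.
\end{theorem}

\begin{proof}
The claim holds for $w\le1$, since $\gr^0B=\kappa$. Assume it in weights $\le w$, where $w\ge1$, so that $\pi_*\gr^jB=\cE^j$ for $j<w$. Let $w'$ be the least multiple of $q$ exceeding $w$, and put $L=\ell(w')$. Then
\[
L-1\le\ell(w+1)\le L .
\]

\emph{Step 1: $\pi_m\gr^wB=\cE^w_m$ for $m>L$.}
The basis monomials of weight $w$ define a map $V\to B^w\to\gr^wB$ from a free $\kappa$-module with $\pi_*V=\cE^w$. By \eqref{eq:localize} and Lemma \ref{lem:basis}, it is injective on homotopy and its cofiber $N$ is $u$-power torsion. The reduced coproduct on $\pi_*\gr^wB$ takes values in the torsion-free module $\bigoplus_{0<j<w}\cE^j\otimes\cE^{w-j}$. It is therefore determined after inverting $u$, and on $V$ it agrees with that of $\cE$.

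Let $C$ be the coalgebra $\pi_*(\gr B/u)$ over $\F_p$. We have obtained a coalgebra map $f\colon\cE/u\to C$, defined in weights $\le w$ and bijective in weights $<w$. Reducing \eqref{eq:cobar} modulo $u$ gives a spectral sequence
\[
E_2=\Cotor_C(\F_p,\F_p)\Longrightarrow\pi_*(A/u).
\]
We have two vanishing statements in weight $w$.
\begin{enumerate}
\item[(i)] $\Cotor_{\cE/u}(\F_p,\F_p)$ vanishes in stems $>L$, by Lemma \ref{lem:bounds}(1).
\item[(ii)] $\pi_m(A^w/u)=0$ for $m>L+2$. Indeed, $\Sigma^L\wt E\mathcal{P}\in\cC_{w+1}$, so by admissibility the fiber of $A^w\to T\gr^w\Gamma$ lies in degrees $\le L-1$. Modulo $u$, this fiber is $A^w/u$.
\end{enumerate}
The kernel of $f$ in weight $w$ consists of primitives. By (i), $f$ is injective in degrees $\ge L+2$.

Now let $x\in C^w$ have degree $m\ge L+4$. Its reduced coproduct is a $2$-cocycle of stem $m-2$ in the cobar complex of $\cE/u$. By (i) it is a coboundary, so $x-f(x')$ is primitive for some $x'$. This primitive is a class in $E_2^1$ of stem $m-1$, and it is not a boundary. For $k\ge3$, the group $E_2^k$ agrees with $\Cotor^k_{\cE/u}$ in weight $w$, so it vanishes in stem $m-2$. The class thus survives, and by (ii) it is zero. So $f$ is surjective in degrees $\ge L+4$.

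It follows that $\pi_m(N/u)=0$ for $m\ge L+4$. A nonzero element of $\pi_mN$ killed by $u$ gives a nonzero element of $\pi_{m+3}(N/u)$. Since $N$ is $u$-power torsion, $\pi_mN=0$ for $m>L$.

\emph{Step 2: $\pi_*B^{w+1}\to\cB^{w+1}$ is surjective, with kernel $K$ in degrees $\le L-1$.}
By Step 1 and the long exact sequence of $B^{w+1}\to B^w\to\gr^wB$, the map is injective in degrees $\ge L$ and surjective in degrees $>L$. Each generator $y_i,\theta_i,z_i$ of weight $v$ has degree at least $\ell(v)+1$. So the generators of weight $>w$, which have weight $\ge w'$, lift to $B^{w+1}$. A generator of weight $v\le w$ lifts to $B^v$ by induction. By multiplicativity, every basis monomial of weight $\ge w+1$ lifts to $B^{w+1}$.

\emph{Step 3: $K=0$.}
Let $J$ be the fiber of $B\to\kappa(0)$. It is constant in weights $\le1$ and agrees with $B$ in positive weights. The bar construction gives a spectral sequence
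\[
E^1_k=\pi_*(J^{\otimes_{\kappa}k})^{w+1}\Longrightarrow\pi_*B_2^{w+1},\qquad k\ge1 .
\]
By induction, the basis monomials $b\neq1$ define a map
\[
\bigoplus_b\Sigma^{|b|}\kappa\big(\min(\text{weight of }b,\ w)\big)\longrightarrow J
\]
whose cofiber vanishes in weights $\le w$. Tensoring this cofiber with an object that is constant in weights $\le1$ gives an object that vanishes in weights $\le w+1$. Hence, for $k\ge2$, the group $E^1_k$ is free over $\F_p[u]$ on the tensors $b_1|\cdots|b_k$ of total weight $\ge w+1$.

Let $\mathcal{D}$ be the part of the reduced bar complex of $\cB$ spanned by tensors of weight $\ge w+1$. By the above and Step 2, $E^1$ maps onto $\mathcal{D}$, and the kernel is $K$, placed in homological degree $1$. Filter $\mathcal{D}$ by weight. Lemma \ref{lem:bounds}(2) then shows that its homology vanishes in total degrees $\le L+1$.

So in total degrees $\le L+1$, the $E^2$-term is $K$, concentrated in homological degree $1$. Therefore $K_m\cong\pi_{m+1}B_2^{w+1}$ for $m\le L-1$. These groups vanish, because $B_2^{w+1}$ is $(L+1)$-connective by Lemma \ref{lem:bar}. This completes the induction. The remaining claims follow from Lemma \ref{lem:basis} and \eqref{eq:cobar}.
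\end{proof}

For example, the first nonzero $A^w$ of positive weight is $A^{q(p-1)}$. It is free over $\kappa$ on the classes $[\theta_1]$ and $[y_1]$, of degrees $0$ and $1$.

Finally, we characterize $A$ itself. Let $\Theta$ be the graded commutative $\kappa$-algebra with $\Theta^0=\kappa$ and $\Theta^w=T\gr^w\Gamma$ for $w\ge1$. It depends only on the restriction of $\gr\Gamma$ to $G'$ and the residual action of $Q$.

\begin{corollary}\label{cor:algebraic}
Consider the nonnegatively graded commutative $\kappa$-algebras $A'\to\Theta$ such that $A'^{\,0}=\kappa$ and $\Theta^w/A'^{\,w}$ is concentrated in degrees $<\ell(w)$ for all $w\ge1$. The algebra $A=\Phi^G\gr\Gamma_G$ is initial among them.
\end{corollary}

\begin{proof}
If $q\nmid w$, then $A^w=\Theta^w=0$. Otherwise $A^w/u$ lies in degrees $\le\ell(w+q)$, by Theorem \ref{thm:odd} and Lemma \ref{lem:bounds}(1). The fiber of $A^w\to\Theta^w$ is bounded above and reduces to $A^w/u$, so it lies in degrees $\le\ell(w+q)-3$. The cofiber then lies in degrees $\le\ell(w+q)-2<\ell(w)$. Thus $A$ satisfies the condition.

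By Proposition \ref{prop:basic}(1), $A$ is built from the sphere by attaching graded cells $Z$ whose weight $w$ part is $\ell(w)$-connective for all $w\ge1$. For such a cell, $\Map(Z,\Theta/A')\simeq *$. So the space of algebra maps $A\to A'$ over $\Theta$ is contractible. The same holds for maps $\kappa\to A'$ over $\Theta$, and hence for $\kappa$-algebra maps $A\to A'$ over $\Theta$.
\end{proof}

The starting point $\gr\Gamma_e$ is the cobar complex of $MU_*MU$, by Theorem \ref{thm:comparison}. Applying the corollary to the subgroups of $G$ in increasing order reconstructs $\gr\Gamma_G$ from it by isotropy separation. The residual group actions are forced, because an initial object has a contractible space of automorphisms.

\begin{thebibliography}{HKSZ}

\bibitem[ABBK]{ABBK} G. Angelini-Knoll, M. Behrens, E. Belmont and H. J. Kong, \emph{A deformation of Borel equivariant homotopy}, arXiv:2308.01873.

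\bibitem[AKQ]{AKQ} G. Angelini-Knoll, H. J. Kong and J. D. Quigley, \emph{Real syntomic cohomology}, arXiv:2505.24734.

\bibitem[AP]{AP} K. Allen and L. Piessevaux, \emph{Synthetic equivariant spectra for finite abelian groups and motivic homotopy theory}, arXiv:2510.20197.

\bibitem[BHS]{BHS} R. Burklund, J. Hahn and A. Senger, \emph{Galois reconstruction of Artin--Tate $\R$-motivic spectra}, arXiv:2010.10325.

\bibitem[Car]{Car} C. Carrick, \emph{Slice spectral sequences through synthetic spectra}, arXiv:2510.19501.

\bibitem[Dre]{Dre} A. Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969).

\bibitem[GIKR]{GIKR} B. Gheorghe, D. C. Isaksen, A. Krause and N. Ricka, \emph{$\mathbb{C}$-motivic modular forms}, J. Eur. Math. Soc. 24 (2022).

\bibitem[HHR]{HHR} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

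\bibitem[HKSZ]{HKSZ} P. Hu, I. Kriz, P. Somberg and F. Zou, \emph{The $\Z/p$-equivariant dual Steenrod algebra for an odd prime $p$}, arXiv:2205.13427.

\bibitem[HRW]{HRW} J. Hahn, A. Raksit and D. Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

\bibitem[HY]{HY} M. A. Hill and C. Yarnall, \emph{A new formulation of the equivariant slice filtration with applications to $C_p$-slices}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Pst1]{Pst} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem[Pst2]{Pst2} P. Pstr\k{a}gowski, \emph{Perfect even modules and the even filtration}, arXiv:2304.04685.

\bibitem[SW]{SW} K. Sankar and D. Wilson, \emph{On the $C_p$-equivariant dual Steenrod algebra}, arXiv:2103.16006.

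\bibitem[Tat]{Tat} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

\bibitem[TW]{TW} B. Torrecillas and T. Weigel, \emph{Lattices and cohomological Mackey functors for finite cyclic $p$-groups}, Adv. Math. 244 (2013).

\bibitem[Ull]{Ull} J. Ullman, \emph{On the slice spectral sequence}, Algebr. Geom. Topol. 13 (2013).

\bibitem[Wil]{Wil} D. Wilson, \emph{On categories of slices}, arXiv:1711.03472.

\end{thebibliography}

\end{document}
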